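# An energy criterion for global solutions of the compressible viscoelastic system near large non-constant equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, and then Pan, Xu and Zhu, constructed global solutions of the compressible viscoelastic system without structure conditions, for data close to the constant state $(\rho,F)=(1,I)$. We prove global well-posedness at critical regularity in $\mathbb R^n$, $n\ge2$, near every equilibrium whose energy has a coercive second variation. The equilibrium may be arbitrarily far from constant and need not have a limit at infinity. For Hookean elasticity with a convex increasing pressure and $n\ge3$, it may have any density profile. We identify the limit of the solution as $t\to\infty$, and we prove nonlinear instability when the second variation takes a negative value.

## 1. Introduction and results

Let $n\ge2$ and write $U=(\rho,F)$. We study
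$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\qquad F_t+u\cdot\nabla F=\nabla u\,F,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)=\operatorname{div}\big(\mathbb S\nabla u+\sigma(U)\big)
\end{aligned}\tag{1}
$$
in $\mathbb R^n$, where
$$
\mathbb SG=\mu(G+G^T)+\lambda(\operatorname{tr}G)I,\qquad \sigma(U)=\frac{W'(F)F^T}{\det F}-P(\rho)I .
$$
The functions $W$ and $P$ are smooth on $\mathcal O=\{\rho>0,\ \det F>0\}$. The viscosities are constants with $\nu=\min(\mu,2\mu+\lambda)>0$, so that $\int\mathbb S\nabla\varphi:\nabla\varphi\ge\nu\|\nabla\varphi\|_2^2$. The Hookean case is $W=\frac12|F|^2$.

### 1.1 Previous results

The "initial state" and "div–curl" conditions amount to
$$
\rho_0\det F_0=1,\qquad F_0^{-1}\text{ is a gradient}.\tag{2}
$$
Under (2), global solutions near $(1,I)$ were obtained by Qian–Zhang [11] and Hu–Wang [7] in critical $L^2$ spaces, and by Pan–Xu [8] in critical $L^p$ spaces. Without (2), the following results are known.

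- Zhu [12] treated the Hookean case with $n=3$ and $(\rho_0-1,F_0-I,u_0)$ small in $\dot H^{-1}\cap H^2$. That paper asks whether the low frequencies of $F-I$ stay bounded, and whether $F-I$ decays.
- Huang, Liu and Zhu replaced the $\dot H^{-1}$ condition by an $L^1$ condition, as reported in [1].
- Pan, Xu and Zhu [9] treated the Hookean case with $(\rho_0-1,F_0-I)$ small in $\dot B^{n/2-1}_{2,1}\cap\dot B^{n/2}_{2,1}$ and $u_0$ small in $\dot B^{n/2-1}_{2,1}$. They bound $F-I$ only in $\dot B^{n/2}_{2,1}$, and they remark that an $L^p$ analogue is possible.

To my knowledge, [9] has the largest class of data so far. All these results require $(\rho_0,F_0)$ to be uniformly close to a constant.

### 1.2 Setting

Fix $2\le p<2n$ and put $s=n/p$. Let $B^\beta=B^\beta_{p,1}(\mathbb R^n)$ be the inhomogeneous Besov space, and let
$$\mathcal M=B^s_{\infty,1}+B^s_{p,1}.$$
This space contains all bounded $C^\alpha$ functions with $\alpha>s$, with no decay required. We write $\dot H^{-1}=\operatorname{div}L^2$, and $\mathcal G$ for the $L^2$ closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^n)\}$.

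A *state* is a function $U\in\mathcal M$ with values in a compact subset of $\mathcal O$. It is an *equilibrium* if $\operatorname{div}\sigma(U)=0$. With $e'(r)=P(r)/r^2$, define
$$
\mathcal W(U,Z)=\frac{W((I+Z)F)}{\det F}+\rho\, e\Big(\frac{\rho}{\det(I+Z)}\Big),\qquad \mathbb A_U=\partial_Z^2\mathcal W(U,0).
$$
The second variation $Q_U(\varphi)=\int\mathbb A_U\nabla\varphi:\nabla\varphi$ equals
$$
\int\frac{W''(F)[\nabla\varphi F,\nabla\varphi F]}{\det F}+\rho P'(\rho)(\operatorname{div}\varphi)^2-P(\rho)\Big[(\operatorname{div}\varphi)^2-\operatorname{tr}\big((\nabla\varphi)^2\big)\Big].\tag{3}
$$
We call $U$ *stable* if $Q_U(\varphi)\ge\kappa\|\nabla\varphi\|_2^2$ on $C_c^\infty$ for some $\kappa>0$. We call $U$ *elliptic* if, for some $c>0$,
$$\mathbb A_U(a\otimes\zeta):(a\otimes\zeta)\ge c|a|^2|\zeta|^2\quad\text{everywhere}.\tag{4}$$
Testing with localized plane waves shows that stable states are elliptic. In the Hookean case with $P'\ge0$, every state is elliptic.

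A *solution* is a distributional solution of the Cauchy problem for (1) such that, on finite time intervals, $U$ stays in a compact subset of $\mathcal O$ and $u\in L^\infty_tB^{s-1}\cap L^1_tB^{s+1}$. Its flow $X(t,y)$ is $C^1$ in $y$. With $Z=\nabla X-I$,
$$
\rho\circ X=\frac{\rho_0}{\det(I+Z)},\qquad F\circ X=(I+Z)F_0 .\tag{5}
$$

### 1.3 Results

**Theorem 1 (stability).** Let $\bar U$ be a stable equilibrium. There are $\epsilon_0,C>0$ with the following property. Let $U_0$ be a state, $f_0=\operatorname{div}\sigma(U_0)$, and $u_0\in L^2\cap B^{s-1}$. Assume
$$
\|U_0-\bar U\|_{\mathcal M}\le\epsilon_0,\qquad
\epsilon:=\|f_0\|_{B^{s-1}\cap\dot H^{-1}}+\|u_0\|_{B^{s-1}}+\|\rho_0u_0\|_{H^{-1}}\le\epsilon_0 .
$$
Then (1) has a unique global solution, and
$$
\begin{aligned}
&\sup_{t\ge0}\Big(\|Z(t)\|_{L^2\cap B^s}+\|u(t)\|_{B^{s-1}}+\int_t^{t+1}\|u\|_{B^{s+1}}\Big)\le C\epsilon,\\
&\sup_{t\ge1}\|u(t)\|_2+\|\nabla u\|_{L^2(1,\infty;L^2)}\le C\epsilon .
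\end{aligned}\tag{6}
$$
As $t\to\infty$,
$$
\int_t^{t+1}\|u\|_{W^{1,\infty}}\to0,\qquad Z(t)\to Z_\infty\ \text{ in }L^q\quad(2<q\le\infty).
$$
Here $Z_\infty$ is the unique element of $\mathcal G$ that is small in $L^\infty$ and solves the static equation $\operatorname{div}\partial_Z\mathcal W(U_0,Z_\infty)=0$.

The hypotheses hold, in particular, whenever
$$\epsilon_1:=\|U_0-\bar U\|_{L^2\cap B^s}+\|u_0\|_{L^2\cap B^{s-1}}$$
is small.

**Corollary.** In the Hookean case, let $P'(1)>-1$ and $\bar U=(1,I)$, and let $\epsilon_1$ be small. Then
$$\sup_{t\ge0}\|(\rho-1,F-I)(t)\|_{L^2\cap B^s}\le C\epsilon_1 .$$
Moreover, $\|(\rho-1,F-I)(t)\|_\infty\to0$ **if and only if** (2) holds.

If the equilibrium is constant at infinity, perturbations of infinite energy are also allowed.

**Theorem 2 (infinite energy).** Let $n\ge3$ and $n\le p<2n$. Let $\bar U$ be a stable equilibrium with $\bar U-U_c\in L^2$, of any size, for some constant $U_c$. Let
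$$U_0=\bar U+U^1+U^\sharp,\qquad u_0=u^1+u^\sharp,$$
where $(U^\sharp,u^\sharp)$ has Fourier support in the unit ball. If
$$
\epsilon:=\|U^1\|_{L^2\cap B^s}+\|u^1\|_{L^2\cap B^{s-1}}+\|(U^\sharp,u^\sharp)\|_{\dot B^{n/2-1}_{2,1}}
$$
is small enough, then (1) has a unique global solution, and $\sup_t(\|Z\|_{B^s}+\|u\|_{B^{s-1}})\le C\epsilon$.

**Theorem 3 (instability).** Let $\bar U$ be an elliptic equilibrium such that $Q_{\bar U}$ takes a negative value. There are a compactly supported $\psi\in L^2\cap B^{s-1}$, a number $\theta>0$, and sequences $\alpha_k\to0$ and $T_k$, with the following property. The solution with data $U_0=\bar U$, $u_0=\alpha_k\psi$ exists on $[0,T_k]$ and satisfies $\|u(T_k)\|_2\ge\theta$.

### 1.4 What is new

1. The density and deformation need not be close to constants, and $W$ and $P$ are general.
2. Already for $\bar U=(1,I)$, the admissible data contain those of [12] and [9]. For [12], and for [9] with $n=2$, use Theorem 1 with $p=2$. For [9] with $n\ge3$, split the data into low and high frequencies and use Theorem 2.
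3. All exponents $2\le p<2n$ are allowed, and the kinetic energy may be arbitrarily large.
4. The Corollary answers the two questions of [12]. The perturbation $F-I$ stays bounded in $L^2$, and the structure conditions (2) are exactly what is needed for $(\rho,F)$ to decay to $(1,I)$.
5. Among elliptic equilibria, the criterion is sharp except in the marginal case where $Q_{\bar U}\ge0$ is not coercive.

I do not treat the marginal case and claim no convergence rates.

The earlier proofs rely on $\nabla u\in L^1(0,\infty;L^\infty)$, obtained from constant-coefficient decay estimates. Theorem 1 uses no such bound. We show that the critical norm is exponentially damped up to a very weak norm, and that the physical energy controls this weak norm.

Several ideas are borrowed. The Lagrangian method in critical spaces follows Danchin [3]. The effective velocity is due to Hoff and Haspot [5]. For viscoelastic bodies in bounded domains, where there is a spectral gap, the energy criterion was justified by Potier-Ferry [10]. Section 7 uses the effective flux of [12, 9] and Dafermos's relative energy method. Section 8 uses a variational growth rate as in [4] and an iteration as in [6, §5.1].

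## 2. Examples

Let $W=\frac12|F|^2$ and $\tau=FF^T/\det F$. Then $\sigma=\tau-PI$, and the first term in (3) is $|\nabla\varphi\,\tau^{1/2}|^2$. The bracket in (3) has integral zero, so its coefficient $P(\rho)$ may be shifted by any constant. Write $\nabla^{\rm sym}\varphi$ for the symmetric gradient.

**(a) Every density profile occurs.** Let $n\ge3$ and let $P$ be convex and nondecreasing, for instance $P=\rho^\gamma$ with $\gamma\ge1$. Take any $\bar\rho\in\mathcal M$ with $\inf\bar\rho>0$, and any $\kappa>0$. Put
$$h=P(\bar\rho)-P(\inf\bar\rho),\qquad \bar F=(\kappa+h)^{-1/(n-2)}I .$$
Then $\tau=(\kappa+h)I$, so $\sigma$ is constant. Convexity gives $0\le h\le\bar\rho P'(\bar\rho)$. Hence
$$
Q_{\bar U}(\varphi)=\int\kappa|\nabla\varphi|^2+2h|\nabla^{\rm sym}\varphi|^2+(\bar\rho P'(\bar\rho)-h)(\operatorname{div}\varphi)^2\ge\kappa\|\nabla\varphi\|_2^2,
$$
and $\bar U$ is a stable equilibrium.

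**(b) Two dimensions.** Here $\det\tau=1$ and the bracket in (3) is $2\det\nabla\varphi$. Also $2|\det\nabla\varphi|\le|\nabla\varphi\,\tau^{1/2}|^2$. So, if $P'\ge0$, every equilibrium with $\operatorname{osc}P(\bar\rho)<2$ is stable. Non-constant equilibria are given by $\bar\rho=\bar\rho(x_1)$ and $\bar F=\operatorname{diag}(P(\bar\rho)+c,1)$.

**(c) Instability occurs even when $P'>0$.** Let $n=3$ and $P=\log\rho$. Take a smooth $g$ with values in $[1,8]$, equal to $8$ for $|y|\le1$ and to $1$ for $|y|\ge1+\delta$. Then $\bar U=(e^g,I/g)$ is an elliptic equilibrium, and
$$Q_{\bar U}(\varphi)=\int2g|\nabla^{\rm sym}\varphi|^2+(1-g)(\operatorname{div}\varphi)^2 .$$
The field $\varphi=y\min(1,|y|^{-3})$ has $\nabla\varphi\in\mathcal G$. For small $\delta$ it gives $Q_{\bar U}(\varphi)=\frac{4\pi}3(48-63+12)+O(\delta)<0$.

**(d) Large velocities.** Let $p>n$, let $\rho_0$ be Lipschitz, and fix $0<\beta<1-s$ and a nonzero vector field $\phi\in C_c^\infty$. For large $k$, the velocity $u_0=k^\beta\sin(kx_1)\phi(x)$ is admissible in Theorem 1, although $\|u_0\|_2\to\infty$.

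## 3. Preliminaries

Let $\Delta_j$ $(j\ge-1)$ and $S_j$ be the Littlewood–Paley operators of [2]. We use the embeddings $B^s\subset L^\infty$ and $L^q\subset B^{-n}$ for $2\le q\le p$. Note that $s-1>-s$, because $p<2n$.

**Lemma 4.**

(a) $\mathcal M$ is a Banach algebra of bounded uniformly continuous functions, and $S_km\to m$ in $\mathcal M$. For $-s<\beta\le s$,
$$\|mf\|_{B^\beta}\le C\|m\|_{\mathcal M}\|f\|_{B^\beta}.$$

(b) If $\Phi\in C_c^\infty(\mathbb R^d)$, then $m\mapsto\Phi(m)$ is bounded and Lipschitz from bounded subsets of $\mathcal M^d$ to $\mathcal M$.

(c) For fixed $m\in\mathcal M$, as $j_0\to\infty$,
$$
\sum_{j\ge j_0}2^{j(s-1)}\big(\|[\Delta_j,m]f\|_p+\|[\nabla\Delta_j,m]g\|_p\big)\le o(1)\big(\|f\|_{B^{s-1}}+\|g\|_{B^s}\big).
$$

(d) Let $X$ be a bi-Lipschitz diffeomorphism with $\nabla X-I\in B^s$. Then $C_Xf=f\circ X$ is an isomorphism of $B^\beta$ for $-\min(1,s)<\beta\le s+1$. Its bounds depend only on $\|\nabla X-I\|_{B^s}$ and the Lipschitz constants.

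*Proof.* (a) Use Bony's decomposition. The paraproduct $T_mf$ is controlled by $\|m\|_\infty$. For $T_fm$, use
$$\|S_jf\|_p+\|S_jf\|_\infty\le C2^{j(s-\beta)}\|f\|_{B^\beta}.$$
Since $s+\beta>0$ and $p\ge2$, the remainder lies in $B^{s+\beta}_{p,1}+B^{s+\beta}_{p/2,1}\subset B^\beta$. The case $\beta=s$ and the algebra property of $B^s_{\infty,1}$ show that $\mathcal M$ is an algebra. The other claims follow from the $\ell^1$ summation.

(b) For real $g$ and $1\le q\le\infty$, the standard composition estimate [2, §2.8] gives
$$\|e^{ig}-1\|_{B^s_{q,1}}\le C(1+\|g\|_\infty)^{[s]+1}\|g\|_{B^s_{q,1}} .$$
Split $m=m_1+m_2$ according to the definition of $\mathcal M$. Then $e^{i\omega\cdot m}=e^{i\omega\cdot m_1}e^{i\omega\cdot m_2}$ grows at most polynomially in $\mathcal M$ as $|\omega|\to\infty$. Fourier inversion of $\Phi$ gives boundedness. Applying this to $\nabla\Phi$ gives the Lipschitz bound.

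(c) By (a), the sum is at most $C\|m\|_{\mathcal M}(\|f\|_{B^{s-1}}+\|g\|_{B^s})$. By density we may therefore assume that $m$ has bounded spectrum. For large $j$, the mean value theorem then gives
$$\|[\Delta_j,m]f\|_p\le C2^{-j}\|\nabla m\|_\infty\sum_{|i-j|\le2}\|\Delta_if\|_p .$$
The same holds for $2^{-j}\nabla\Delta_j$, and (c) follows.

(d) $C_X$ is an isomorphism of every $L^q$ and $W^{1,q}$. By interpolation it is an isomorphism of $B^\beta$ for $0<\beta<1$. The operator $(\det\nabla X)C_X$ is the transpose of $C_X^{-1}$, so it is an isomorphism for $-1<\beta<0$. By (a), (b) and interpolation, the claim holds for $-\min(1,s)<\beta<1$. The chain rule and (a) raise $\beta$ by one as long as $\beta\le s$. ∎

We apply (b) to functions that are smooth near the relevant compact range, after cutting them off.

### Lagrangian form

Put $\xi=X-y$, $v=\xi_t=u\circ X$ and $Z=\nabla\xi$. Define
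$$
\Sigma(U,Z)=\partial_Z\mathcal W(U,Z),\qquad V(Z)G=\mathbb S\big(G(I+Z)^{-1}\big)\operatorname{cof}(I+Z).
$$
By (5), $\Sigma(U_0,Z)=\sigma(U\circ X)\operatorname{cof}(I+Z)$. The Piola identity turns the momentum equation into
$$
\rho_0v_t=\operatorname{div}\big(V(Z)\nabla v+\Sigma(U_0,Z)\big),\qquad \xi(0)=0,\quad v(0)=u_0 .\tag{7}
$$
This step does not use (2). We solve (7) with $v$ in
$$E_T=\{v\in L^1(0,T;B^{s+1}):\ v_t\in L^1(0,T;B^{s-1})\}\subset C([0,T];B^{s-1}).$$

If $v\in E_T$ solves (7) and $\|Z\|_\infty\le\frac12$, then $X$ is a diffeomorphism. Formula (5) and Lemma 4(d) then give a solution of (1).

Conversely, take a solution of (1). The function $X^{-1}-\mathrm{id}$ solves a transport equation with source $-u$, so it belongs to $C([0,T];B^{s+1})$ by [2, Theorem 3.19]. Lemma 4(d), applied to $X^{-1}$, gives $v\in L^1B^{s+1}$. Then (7) gives $v\in E_T$. It therefore suffices to study (7), including for uniqueness.

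## 4. The linear estimate

Let $\varrho\in\mathcal M$ with $\inf\varrho>0$. Let $\mathbb A\in\mathcal M$ be a field of symmetric linear maps on matrices satisfying (4). Put
$$\mathcal L\xi=\varrho\,\xi_{tt}-\operatorname{div}(\mathbb S\nabla\xi_t+\mathbb A\nabla\xi).$$
With $v=\xi_t$ and $Z=\nabla\xi$, define
$$
N=\|Z\|_{B^s}+\|v\|_{B^{s-1}},\qquad \mathcal D=\|Z\|_{B^s}+\|v\|_{B^{s+1}},\qquad \ell=\|(Z,v)\|_{B^{-n}} .
$$
Thus $\ell\lesssim N\lesssim\mathcal D$.

**Proposition 5.** There are $c,C>0$, independent of $T$, with the following property. If $Z(0)\in B^s$ and $v\in E_T$, then for $t\le T$,
$$
e^{ct}N(t)+\int_0^te^{ct'}\big(\mathcal D+\|v_t\|_{B^{s-1}}\big)dt'\le CN(0)+C\int_0^te^{ct'}\big(\|\mathcal L\xi\|_{B^{s-1}}+\ell\big)dt'.\tag{8}
$$
The constants are uniform on an $\mathcal M$-neighbourhood of $(\varrho,\mathbb A)$.

*Proof.* We first work on an arbitrary interval $[t_0,t]$. Write $\|\cdot\|_*$ for the norm of $L^1(t_0,t;L^p)$.

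*Step 1: frozen coefficients.* Let $\mathcal L_z$ be the operator with the constant coefficients $\varrho(z),\mathbb A(z)$. Let $a(\zeta)$ and $b(\zeta)$ be the symbols of $-\operatorname{div}\mathbb A(z)\nabla$ and $-\operatorname{div}\mathbb S\nabla$. They are symmetric and comparable to $|\zeta|^2I$.

The matrix $k=b^{-1}a$ is homogeneous of degree zero. It is conjugate through $b^{1/2}$ to $b^{-1/2}ab^{-1/2}\ge cI$. Hence, on $\mathcal C=\{\frac14\le|\zeta|\le4\}$, the matrices $e^{-tk}$ and $e^{-tb/\varrho(z)}$ decay exponentially in $t$, as does each of their $\zeta$-derivatives. The decay is uniform in $z$. By scaling, for $f$ with spectrum in $2^j\mathcal C$,
$$
\begin{gathered}
\|k(D)f\|_p\le C\|f\|_p,\qquad \|e^{-tk(D)}f\|_p\le Ce^{-ct}\|f\|_p,\\
\|e^{-tb(D)/\varrho(z)}f\|_p\le Ce^{-c4^jt}\|f\|_p .
\end{gathered}\tag{9}
$$
Let $\xi$ have spectrum in $2^j\mathcal C$ and put $h=\mathcal L_z\xi$. The effective velocity $w=v+k(D)\xi$ satisfies
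$$\xi_t+k(D)\xi=w,\qquad \varrho(z)w_t+b(D)w=h+\varrho(z)k(D)v .$$
Duhamel's formula gives
$$
\|\xi\|_*\lesssim\|\xi(t_0)\|_p+\|w\|_*,\qquad 4^j\|w\|_*\lesssim\|w(t_0)\|_p+\|h\|_*+\|v\|_* .
$$
Also $\|v\|_*\lesssim\|w\|_*+\|\xi\|_*$. For large $j$ we absorb the term $\|v\|_*$. Estimating $v_t$ from the equation, we get
$$
4^j\|(\xi,v)\|_*+\|v_t\|_*\le C\big(4^j\|\xi(t_0)\|_p+\|v(t_0)\|_p+\|h\|_*\big).\tag{10}
$$
The bounds (9) are uniform in $z$, so they also hold in $L^p(dy\,dz)$ for functions of $(y,z)$. The same is therefore true of (10).

*Step 2: variable coefficients.* Choose a Schwartz function $\chi$ with $\|\chi\|_p=1$ and spectrum in the unit ball. Put $\chi_z(y)=r^{-n/p}\chi((y-z)/r)$. The map $f\mapsto\chi_zf$ is an isometry from $L^p(dy)$ into $L^p(dy\,dz)$.

Let $\xi_j=\Delta_j\xi$ and $v_j=\Delta_jv$, and put
$$h_j=\varrho\,\partial_tv_j-\operatorname{div}\mathbb S\nabla v_j-\mathbb A:\nabla^2\xi_j .$$
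Here $\mathbb A:\nabla^2$ is $\operatorname{div}\mathbb A\nabla$ with the coefficients placed outside the derivatives. If $2^jr\ge2$, then $\chi_z\xi_j$ has spectrum in $2^j\mathcal C$.

Each term of $\mathcal L_z(\chi_z\xi_j)-\chi_zh_j$ contains $\varrho(z)-\varrho(y)$, or $\mathbb A(z)-\mathbb A(y)$, or a derivative of $\chi_z$. Its $L^p(dy\,dz)$ norm is therefore at most
$$C\big(\omega(r)+2^{-j}r^{-1}\big)\big(4^j\|(\xi_j,v_j)\|_p+\|\partial_tv_j\|_p\big),$$
where $\omega(r)\to0$ as $r\to0$, by uniform continuity and dominated convergence. Apply (10) to $\chi_z\xi_j$. Fix $r$ small and then take $j$ large. The error is absorbed, so (10) holds for $(\xi_j,v_j,h_j)$ for all large $j$.

*Step 3: summation.* We have
$$h_j=\Delta_j\mathcal L\xi-[\Delta_j,\varrho]v_t+[\operatorname{div}\Delta_j,\mathbb A]Z .$$
Since $1/\varrho\in\mathcal M$, we also have $\|v_t\|_{B^{s-1}}\le C(\mathcal D+\|\mathcal L\xi\|_{B^{s-1}})$.

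Multiply (10) by $2^{j(s-1)}$ and sum over $j\ge j_0$. The blocks $j<j_0$ contribute at most $C_{j_0}\ell$ to $\mathcal D$. For $j_0$ large, Lemma 4(c) lets us absorb the commutators. Finally, $N(t)\le N(t_0)+C\int_{t_0}^t(\mathcal D+\|v_t\|_{B^{s-1}})$. Altogether,
$$
N(t)+\int_{t_0}^t(\mathcal D+\|v_t\|_{B^{s-1}})\le CN(t_0)+C\int_{t_0}^t(\|\mathcal L\xi\|_{B^{s-1}}+\ell).
$$
Multiply this by $ce^{ct_0}$, integrate over $t_0\in(0,t)$, and add the case $t_0=0$. We obtain (8) with the extra term $Cc\int_0^te^{ct'}N$, which is absorbed for small $c$. By Lemma 4(a), a small change of the coefficients in $\mathcal M$ is also absorbed by the left side. ∎

On a given time interval, put
$$[\![\xi]\!]=\sup N+\int(\mathcal D+\|v_t\|_{B^{s-1}}).$$
We say that $\xi$ has *finite energy* if $\xi\in C_tH^1$ and $v\in C_tL^2\cap L^2_tH^1$.

**Lemma 6.** Let $\xi(0)\in B^{s+1}$, $v(0)\in B^{s-1}$ and $g\in L^1(0,1;B^{s-1})$. Then $\mathcal L\xi=g$ has a unique solution with $v\in E_1$, and
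$$[\![\xi]\!]\le C\big(N(0)+\|g\|_{L^1B^{s-1}}\big).\tag{11}$$
If also $\xi(0)\in H^1$, $v(0)\in L^2$ and $g\in L^2H^{-1}$, then $\xi$ has finite energy and
$$\sup_t\|(Z,v)\|_2+\|\nabla v\|_{L^2L^2}\le C\big(\|(Z,v)(0)\|_2+\|g\|_{L^2H^{-1}}\big).\tag{12}$$

*Proof.* Estimate (11), and hence uniqueness, follows from (8), $\ell\lesssim N$ and Gronwall's lemma.

For existence, replace the coefficients by $S_k\varrho$ and $S_k\mathbb A$, and approximate the data and $g$ by test functions. The equation becomes a parabolic system for $v$ with smooth coefficients and a Volterra term. The usual energy method solves it in $H^\infty$. Testing with $v$ and using $Z_t=\nabla v$ gives (12) uniformly in $k$. By (11) and Lemma 4(a), the approximations are Cauchy in $E_1$.

Under the additional assumptions, the limit satisfies $v\in L^2H^1$ and $(\varrho v)_t\in L^2H^{-1}$. The Lions–Magenes lemma with pivot space $L^2(\varrho\,dy)$ gives $v\in C_tL^2$. It also justifies testing the equation with $v$. ∎

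## 5. Local theory and continuation

Let $\bar U$ be an elliptic state and let $U_0$ be close to it in $\mathcal M$. Take $\varrho=\rho_0$ and $\mathbb A=\mathbb A_{U_0}$. The equation in (7) reads
$$
\begin{gathered}
\mathcal L\xi=f_0+\operatorname{div}\mathcal R(\xi),\\
\mathcal R(\xi)=\Sigma(U_0,Z)-\Sigma(U_0,0)-\mathbb AZ+(V(Z)-\mathbb S)\nabla v .
\end{gathered}\tag{13}
$$
By Taylor's formula, $\mathcal R=\Phi_1(U_0,Z)[Z,Z]+\Phi_2(Z)[Z,\nabla v]$ with smooth $\Phi_1,\Phi_2$. For displacement gradients small in $B^s$, Lemma 4 gives
$$
|\mathcal R|\le C|Z|(|Z|+|\nabla v|),\qquad \|\mathcal R\|_{B^s}\le C\|Z\|_{B^s}\mathcal D,\tag{14}
$$
$$
\|\mathcal R(\xi)-\mathcal R(\xi')\|_{L^1B^s}\le C\big([\![\xi]\!]+[\![\xi']\!]\big)[\![\xi-\xi']\!].\tag{15}
$$

**Proposition 7.** There is $C$ such that the following holds for all small $\delta>0$. Assume $\|U_0-\bar U\|_{\mathcal M}\le\delta$ and $\|f_0\|_{B^{s-1}}\le\delta$.

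(a) For data $(\xi,v)(t_0)\in B^{s+1}\times B^{s-1}$ with $N(t_0)\le\delta$, equation (13) has a unique solution on $[t_0,t_0+1]$, and
$$[\![\xi]\!]\le C\big(N(t_0)+\|f_0\|_{B^{s-1}}\big).$$
The solution is Lipschitz in the data and in $(U_0,f_0)\in\mathcal M\times B^{s-1}$. If the data lie in $H^1\times L^2$ and $f_0\in H^{-1}$, it has finite energy and satisfies (12) with $g=f_0$.

(b) If a solution satisfies $N\le\delta$ on $[0,T]$, then
$$
\sup_{t\le T}\Big(N(t)+\int_{(t-1)_+}^t\mathcal D\Big)\le C\Big(N(0)+\|f_0\|_{B^{s-1}}+\sup_{[0,T]}\ell\Big).\tag{16}
$$

*Proof.* (a) By (11), (14) and (15), the iteration $\mathcal L\xi^{k+1}=f_0+\operatorname{div}\mathcal R(\xi^k)$ is a contraction on the stated ball. The same estimates and Lemma 4 give Lipschitz dependence.

Suppose another solution with velocity in $E_T$ agrees with this one up to some time. On a short interval after that time its norm $[\![\cdot]\!]$ is $O(\delta)$. By (11) and (15), the two solutions agree there too. This proves uniqueness.

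Let $e_k$ be the left side of (12) for $\xi^k$. By (12) and (14),
$$e_{k+1}\le C\big(\|(Z,v)(t_0)\|_2+\|f_0\|_{H^{-1}}\big)+C\delta e_k .$$
This proves the last claim.

(b) Insert (13) and (14) into (8), and absorb the term $C\delta\mathcal D$. ∎

## 6. Proof of Theorem 1 and the Corollary

### 6.1 Global existence

Fix $\delta$ small and take $\epsilon_0\ll\delta$. Proposition 7(a) gives a finite-energy solution on $[0,1]$ with $[\![\xi]\!]\le C\epsilon$.

*The energy becomes small by time 1.* Integrating (13) in time gives
$$
\rho_0v-\operatorname{div}\mathbb SZ=g(t):=\rho_0u_0+\int_0^t\big(f_0+\operatorname{div}(\mathbb AZ+\mathcal R)\big).
$$
By (14), $\|g_t\|_{H^{-1}}\le\epsilon+C(1+\|\nabla v\|_\infty)\|Z\|_2$. Test with $v$ and integrate by parts in time:
$$
\int_0^t\!\!\int\rho_0|v|^2+\frac12\int\mathbb SZ(t):Z(t)=\langle g(t),\xi(t)\rangle-\int_0^t\langle g_t,\xi\rangle .
$$
Let $m(t)^2=\sup_{[0,t]}\|Z\|_2^2+\int_0^t\|v\|_2^2$. For $t\le1$ we have $\sup_{[0,t]}\|\xi\|_{H^1}\le Cm(t)$. Hence
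$$m(t)\le C\epsilon+C\int_0^t(1+\|\nabla v\|_\infty)\,m .$$
Gronwall's lemma gives $m(1)\le C\epsilon$. So $\|(Z,v)(t_1)\|_2\le C\epsilon$ for some $t_1\in[0,1]$.

*The energy stays small.* Suppose $N\le\delta$ on $[0,T]$, with $T\ge1$. Write $f_0=\operatorname{div}G_0$ with $\|G_0\|_2\le\epsilon$, and put
$$
\mathcal E=\int\tfrac12\rho_0|v|^2+\mathcal W(U_0,Z)-\mathcal W(U_0,0)-\Sigma(U_0,0):Z+G_0:Z .
$$
The three middle terms integrate to $\frac12Q_{\bar U}(\xi)+O(\delta)\|Z\|_2^2$. For small $\delta$, stability therefore gives
$$c\|(Z,v)\|_2^2-C\epsilon^2\le\mathcal E\le C\|(Z,v)\|_2^2+C\epsilon^2 .$$
Testing (7) with $v$ gives
$$\mathcal E'=-\int V(Z)\nabla v:\nabla v\le-\tfrac\nu2\|\nabla v\|_2^2 .$$
Consequently,
$$\sup_{[t_1,T]}\|(Z,v)\|_2+\|\nabla v\|_{L^2(t_1,T;L^2)}\le C\epsilon .$$

*Closing the argument.* On $[0,1]$ we have $\ell\lesssim N\le C\epsilon$. On $[1,T]$ we have $\ell\le C\epsilon$ because $L^2\subset B^{-n}$. By (16), $N\le C\epsilon\le\delta/2$ on $[0,T]$, with $C$ independent of $T$. By continuity and Proposition 7(a), the solution is global. Lemma 4(d) transfers the bounds from $v$ to $u$, which proves (6).

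### 6.2 Convergence

The hypotheses for $p=2$ imply those for $p=3$, up to constants. After decreasing $\epsilon_0$, we may therefore assume $p>2$.

*The force tends to zero.* Let $f(t)=\operatorname{div}\Sigma(U_0,Z(t))$. Average (7) over $[t,t+L]$, where $t,L\ge1$. Since $Z_t=\nabla v$,
$$\|f(t)\|_{H^{-1}}\le\frac CL+C\int_t^{t+L}\|\nabla v\|_2 .$$
Let $t\to\infty$ and then $L\to\infty$. This shows that $f(t)\to0$ in $H^{-1}$.

*The limit.* By (6), some sequence $Z(t_k)$ with $t_k\to\infty$ converges weakly in $L^2$ and strongly in $L^2_{\rm loc}$. Its limit $Z_\infty\in\mathcal G$ satisfies
$$\|Z_\infty\|_{L^2\cap B^s}\le C\epsilon,\qquad \operatorname{div}\Sigma(U_0,Z_\infty)=0 .$$
For $Z$ and $Z'$ small in $L^\infty$,
$$
\Sigma(U_0,Z)-\Sigma(U_0,Z')=\tilde{\mathbb A}(Z-Z'),\qquad \|\tilde{\mathbb A}-\mathbb A_{\bar U}\|_\infty\le\kappa/2 .
$$
Thus $\tilde{\mathbb A}$ is coercive on $\mathcal G$. Testing with $Z-Z'$ proves that $Z_\infty$ is unique.

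*Uniformly local convergence.* Write $H=Z(t)-Z_\infty=\nabla\eta$, so that $\operatorname{div}(\tilde{\mathbb A}H)=f(t)$. Fix a point $y_0$ and an integer $K$. For some $R\in\{1,2,4,\dots,2^{K-1}\}$, the annulus $\Omega=\{R<|y-y_0|<2R\}$ satisfies $\int_\Omega|H|^2\le C/K$.

Let $\phi$ be a cutoff equal to $1$ on $B(y_0,R)$, supported in $B(y_0,2R)$, with $|\nabla\phi|\le C/R$. Put $\varphi=\phi\,(\eta-\eta_\Omega)$, where $\eta_\Omega$ is the mean of $\eta$ on $\Omega$. Then $\nabla\varphi=H$ on $B(y_0,R)$. Poincaré's inequality gives
$$\int_\Omega|\nabla\varphi|^2\le C/K,\qquad \|\varphi\|_{H^1}\le C2^K .$$
Hence
$$
\frac\kappa2\int_{B(y_0,1)}|H|^2\le\int\tilde{\mathbb A}\nabla\varphi:\nabla\varphi\le|\langle f(t),\varphi\rangle|+\frac CK\le C2^K\|f(t)\|_{H^{-1}}+\frac CK .
$$
Let $t\to\infty$ and then $K\to\infty$. We obtain $\sup_{y_0}\|H(t)\|_{L^2(B(y_0,1))}\to0$.

*Convergence in the critical norm.* Each $\Delta_jH(t)$ now tends to zero in $L^\infty$ and is bounded in $L^2$. Since $p>2$, it tends to zero in $L^p$. Dominated convergence in $j$ gives $\|H(t)\|_{B^{-n}}\to0$.

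For $q>2$ close to $2$, the Gagliardo–Nirenberg inequality and the energy bound give $\int_t^{t+1}\|v\|_q\to0$. Hence $\int_t^{t+1}\|v\|_{B^{-n}}\to0$.

Choose $\xi_\infty$ with $\nabla\xi_\infty=Z_\infty$. Then
$$\mathcal L(\xi-\xi_\infty)=\operatorname{div}\big(\mathcal R(\xi)-\mathcal R(\xi_\infty)\big).$$
The right side has $B^{s-1}$ norm at most $C\epsilon(\|H\|_{B^s}+\|v\|_{B^{s+1}})$. Apply (8) to $\xi-\xi_\infty$ and absorb this term:
$$
\|H(t)\|_{B^s}+\int_{t-1}^t\|v\|_{B^{s+1}}\le Ce^{-ct}+C\int_0^te^{-c(t-t')}\|(H,v)\|_{B^{-n}}\,dt'\longrightarrow0 .
$$
Thus $H\to0$ in $L^\infty$. Interpolation with the $L^2$ bound gives convergence in $L^q$ for $2<q\le\infty$. This proves Theorem 1. ∎

### 6.3 Proof of the Corollary

Here $Q_{\bar U}(\varphi)=\|\nabla\varphi\|_2^2+P'(1)\|\operatorname{div}\varphi\|_2^2$, which is coercive. The uniform bound follows from (5), (6) and Lemma 4.

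By Theorem 1, $U\circ X$ converges uniformly to
$$\big(\rho_0/\det(I+Z_\infty),\ (I+Z_\infty)F_0\big).$$
If this limit is $(1,I)$, then $F_0^{-1}=I+Z_\infty$ and (2) holds.

Conversely, assume (2). Then $Z'=F_0^{-1}-I$ is small and belongs to $\mathcal G$. Moreover $\Sigma(U_0,Z')=\sigma(1,I)\operatorname{cof}(I+Z')$, which is divergence free by the Piola identity. By uniqueness $Z_\infty=Z'$, so the limit is $(1,I)$. ∎

## 7. Proof of Theorem 2

The function $\bar U-U_c$ is uniformly continuous and square integrable, so it vanishes at infinity. Hence $U_c=(\rho_c,F_c)$ is elliptic. Since $p\ge n$, Bernstein's inequality and Lemma 4 give
$$\|U_0-\bar U\|_{B^s}+\|u_0\|_{B^{s-1}}+\|f_0\|_{B^{s-1}}\le C\epsilon .$$

It suffices to prove the theorem when $(U^\sharp,u^\sharp)\in L^2$, with constants independent of this $L^2$ norm. Indeed, removing the lowest frequencies produces such data, and they converge in $B^s\times B^{s-1}$. The Lipschitz dependence in Proposition 7(a) then gives the limit on successive unit intervals.

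### Step 1: a smooth reference solution

We first solve (7) with the data $U'=U_c+U^\sharp$ and $u^\sharp$. Write $\rho'=\rho_c+\rho^\sharp$ for the density component of $U'$. Put $d=n/2$, $\dot B^\beta=\dot B^\beta_{2,1}$, and
$$Y_0=\dot B^{d-1}\cap\dot B^d,\qquad Y=\dot B^{d-1}\cap\dot B^{d+1},\qquad Y_1=\dot B^d\cap\dot B^{d+1}.$$
The standard product laws [2, Chapter 2] give $Y_1\cdot Y\subset Y\subset Y_1$ and $\dot B^d\cdot Y_0\subset Y_0$. Smooth functions vanishing at zero act on $Y$.

Let $a,b$ be the symbols from Section 4 for $\mathbb A_{U_c}$ and $\mathbb S$. Put $h=|D|^{-1}\operatorname{div}\Sigma(U',Z)$. Then
$$
h_t+|D|^{-1}a(D)v=g_1,\qquad \rho_cv_t+b(D)v-|D|h=g_2,\tag{17}
$$
where
$$
\begin{aligned}
g_1&=|D|^{-1}\operatorname{div}\big[(\partial_Z\Sigma(U',Z)-\mathbb A_{U_c})\nabla v\big],\\
g_2&=\operatorname{div}\big[(V(Z)-\mathbb S)\nabla v\big]-\rho^\sharp v_t .
\end{aligned}
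$$

Consider (17) first with $g_1=g_2=0$. Put $\hat z=-|\zeta|a^{-1}\hat h$, so that $\hat z_t=\hat v$. For small $\theta>0$, the quantity
$$L=\rho_c|\hat v|^2+\langle a\hat z,\hat z\rangle+\theta|\zeta|^2\big(2\rho_c\operatorname{Re}\langle\hat v,\hat z\rangle+\langle b\hat z,\hat z\rangle\big)$$
is comparable to $|\hat v|^2+(1+|\zeta|^2)|\hat h|^2$. It satisfies
$$L'=-2\langle b\hat v,\hat v\rangle+2\theta|\zeta|^2\big(\rho_c|\hat v|^2-\langle a\hat z,\hat z\rangle\big)\le-c\min(1,|\zeta|^2)L .$$
Apply Duhamel's formula on each dyadic block, and sum with weights $2^{j(d-1)}\max(1,2^j)$. At high frequencies, also use the parabolic smoothing in the second equation of (17). This gives
$$
\begin{aligned}
&\sup_t\big(\|h\|_Y+\|v\|_{Y_0}\big)+\int\big(\|\nabla v\|_{Y_1}+\|h\|_{\dot B^{d+1}}\big)\\
&\qquad\lesssim\|h(0)\|_Y+\|v(0)\|_{Y_0}+\int\big(\|g_1\|_Y+\|g_2\|_{Y_0}\big).
\end{aligned}\tag{18}
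$$

With $g_1=0$ and $h=-|D|^{-1}a(D)\xi$, (18) is an estimate for the operator $\mathcal L$ with coefficients $\rho_c,\mathbb A_{U_c}$. So, for small data, the contraction argument of Section 5 solves (7) on unit intervals in the norm
$$\sup_t(\|Z\|_Y+\|v\|_{Y_0})+\int(\|\nabla v\|_Y+\|v_t\|_{Y_0}).$$
The terms containing $U^\sharp$ are put on the right side.

For the global bound, use
$$
\begin{aligned}
a(D)\xi&=-|D|h+\operatorname{div}\big[\Sigma(U',Z)-\Sigma(U_c,0)-\mathbb A_{U_c}Z\big],\\
\rho'v_t&=|D|h+\operatorname{div}(V(Z)\nabla v).
\end{aligned}
$$
While $\|Z\|_Y$ is small, these identities give
$$\|Z\|_Y\lesssim\|h\|_Y+\epsilon,\qquad \|v_t\|_{\dot B^d}\lesssim\|h\|_{\dot B^{d+1}}+\|\nabla v\|_{Y_1}.$$
The product laws give
$$\|g_1\|_Y+\|g_2\|_{Y_0}\lesssim(\epsilon+\|Z\|_Y)\big(\|\nabla v\|_{Y_1}+\|v_t\|_{\dot B^d}\big).$$
The left side $A$ of (18) therefore satisfies $A\le C\epsilon+C(\epsilon+A)A$. By continuity, the solution is global and $A\le C\epsilon$.

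Call this solution $\xi^\sharp$. By embedding and interpolation,
$$
\sup_t\|(Z^\sharp,v^\sharp)\|_{B^s}+\int_0^\infty\|(\nabla v^\sharp,v^\sharp_t)\|_\infty+\|\nabla v^\sharp\|_{L^2(0,\infty;L^\infty)}\le C\epsilon .\tag{19}
$$
Also $v^\sharp\in E_T$ for every $T$. By Proposition 7(a), applied near $U_c$, it has finite energy.

### Step 2: relative energy

Let $\xi$ solve (7) with the full data, and suppose $N\le\delta$ on $[0,T]$. Put $w=v-v^\sharp$ and $H=Z-Z^\sharp$. Since $\bar U$ and $U_c$ are equilibria,
$$
\begin{aligned}
\rho_0w_t={}&\operatorname{div}\big[V(Z)\nabla w+(V(Z)-V(Z^\sharp))\nabla v^\sharp\big]\\
&+\operatorname{div}\big[\Sigma(U_0,Z)-\Sigma(U_0,Z^\sharp)+G\big]-(\rho_0-\rho')v^\sharp_t,
\end{aligned}
$$
where
$$G=\Sigma(U_0,Z^\sharp)-\Sigma(U',Z^\sharp)-\Sigma(\bar U,0)+\Sigma(U_c,0).$$
The mean value theorem gives
$$|G|\le C|U^1|+C|\bar U-U_c|\big(|U^\sharp|+|Z^\sharp|\big),\qquad |G_t|\le C|U_0-U'||\nabla v^\sharp| .$$
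Since $\|U_0-U'\|_2\le C$, we get $\|G\|_2\le C\epsilon$ and $\|G_t\|_2\le C\|\nabla v^\sharp\|_\infty$.

For a large constant $C_0$, put
$$
\mathcal H=C_0\epsilon^2+\int\tfrac12\rho_0|w|^2+\mathcal W(U_0,Z)-\mathcal W(U_0,Z^\sharp)-\Sigma(U_0,Z^\sharp):H+G:H .
$$
By stability, $\mathcal H$ is comparable to $\epsilon^2+\|(w,H)\|_2^2$. The time derivative of the three middle terms is
$$\big(\Sigma(U_0,Z)-\Sigma(U_0,Z^\sharp)\big):\nabla w+O(|H|^2|\nabla v^\sharp|).$$
Test the equation for $w$ with $w$. Use the dissipation and Young's inequality for the term $C\|H\|_2\|\nabla v^\sharp\|_\infty\|\nabla w\|_2$. This gives
$$
\mathcal H'\le C\big(\|\nabla v^\sharp\|_\infty+\|\nabla v^\sharp\|_\infty^2\big)\mathcal H+C\|(\nabla v^\sharp,v^\sharp_t)\|_\infty\mathcal H^{1/2}.
$$
Since $\mathcal H(0)\le C\epsilon^2$, (19) and Gronwall's lemma give $\mathcal H\le C\epsilon^2$. Hence
$$\ell\le C\|(H,w)\|_2+C\|(Z^\sharp,v^\sharp)\|_{B^s}\le C\epsilon .$$
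Now (16) gives $N\le C\epsilon$, and the argument closes as in Section 6.1. ∎

## 8. Proof of Theorem 3

Take $U_0=\bar U$, so that $f_0=0$, and write $Q=Q_{\bar U}$. Let $\mathcal T(t)$ be the solution operator of $\mathcal L\xi=0$ on the space of pairs $(\xi,v)$
$$\mathcal X=(H^1\cap B^{s+1})\times(L^2\cap B^{s-1}).$$
Define
$$
Q_\gamma(\varphi)=Q(\varphi)+\gamma\int\mathbb S\nabla\varphi:\nabla\varphi+\gamma^2\int\bar\rho|\varphi|^2,
$$
and let $\Lambda=\inf\{\gamma>0:Q_\gamma\ge0\text{ on }H^1\}$. Then $0<\Lambda<\infty$. Fix numbers
$$0<\gamma_1<\gamma_2<\Lambda<\gamma_3<2\gamma_1 .$$
Suppose $\mathcal L\xi=\operatorname{div}G$ with $G=G(y)\in L^2$, and put $\eta=e^{-\gamma t}\xi$ with $\gamma\ge0$. Testing the equation for $\eta$ with $\eta_t$ gives
$$
\frac d{dt}\Big(\int\bar\rho|\eta_t|^2+Q_\gamma(\eta)\Big)\le Ce^{-2\gamma t}\|G\|_2^2 .\tag{20}
$$

*Step 1: an upper bound.* The form $Q_{\gamma_3}$ is coercive on $H^1$. Hence (20) bounds $\mathcal T(t)$ on $H^1\times L^2$ by $Ce^{\gamma_3t}$. This controls $\ell$, so (8) gives
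$$\|\mathcal T(t)\|_{\mathcal X\to\mathcal X}\le Ce^{\gamma_3t}.$$

*Step 2: a growing solution.* Let $\xi^\psi$ be the linear solution with data $(0,\psi)$, and put $v^\psi=\xi^\psi_t$. Choose $\varphi\in C_c^\infty$ with $Q_{\gamma_2}(\varphi)<0$. Choose $G_1\in C_c^\infty$ close to $\mathbb A\nabla\varphi$ in $L^2$. Put
$$
\psi_1=\gamma_2\varphi,\qquad \psi_2=\bar\rho^{-1}\operatorname{div}G_1,\qquad \xi=\varphi+\xi^{\psi_1}+\int_0^t\xi^{\psi_2}.
$$
Then $\mathcal L\xi=\operatorname{div}(G_1-\mathbb A\nabla\varphi)$, and $\eta=e^{-\gamma_2t}\xi$ has data $(\varphi,0)$. If $G_1$ is close enough to $\mathbb A\nabla\varphi$, then (20) gives, for all $t$,
$$Q(\eta(t))\le Q_{\gamma_2}(\eta(t))\le\tfrac12Q_{\gamma_2}(\varphi)<0 .$$
Thus $\|\nabla\xi(t)\|_2\ge ce^{\gamma_2t}$. It follows that $e^{-\gamma_1t}\|\nabla\xi^\psi(t)\|_2$ is unbounded for $\psi=\psi_1$ or for $\psi=\psi_2$. Fix this $\psi$. From now on, constants may depend on it.

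*Step 3: the velocity controls the full norm.* Put
$$m(t)=\sup_{t'\le t}e^{-\gamma_1t'}\|v^\psi(t')\|_2\ge\|\psi\|_2>0 .$$
Integration in time gives $\|\xi^\psi(t)\|_2\le Cm(t)e^{\gamma_1t}$. By (20) with $\gamma=0$, we have $Q(\xi^\psi(t))\le C$. Ellipticity and uniform continuity give Gårding's inequality
$$Q(\xi)\ge c\|\nabla\xi\|_2^2-C\|\xi\|_2^2 .$$
Hence $\|\nabla\xi^\psi(t)\|_2\le Cm(t)e^{\gamma_1t}$. By (8),
$$\|\mathcal T(t)(0,\psi)\|_{\mathcal X}\le C_1m(t)e^{\gamma_1t}.$$
By Step 2, $m$ is unbounded. So there are arbitrarily large $T$ with $\|v^\psi(T)\|_2=m(T)e^{\gamma_1T}$.

For such a $T$ and a small $\vartheta>0$, put $\alpha=\vartheta/\|v^\psi(T)\|_2$ and $x^L(t)=\mathcal T(t)(0,\alpha\psi)$. Then
$$\|x^L(t)\|_{\mathcal X}\le C_1\vartheta e^{\gamma_1(t-T)}\qquad(0\le t\le T),$$
and the velocity component of $x^L(T)$ has $L^2$ norm $\vartheta$.

*Step 4: the nonlinear solution.* For small $x\in\mathcal X$, Proposition 7(a) and (14) give
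$$\|\mathcal R\|_{L^1B^s}+\|\mathcal R\|_{L^2L^2}\le C\|x\|_{\mathcal X}^2$$
on a unit interval. By Lemma 6, the nonlinear and linear evolutions of $x$ over a time at most $1$ differ by at most $C\|x\|_{\mathcal X}^2$.

Divide $[0,T]$ at points $t_i$ into equal steps of length between $\frac12$ and $1$. Let $x(t)$ be the nonlinear solution with data $(0,\alpha\psi)$. Suppose that
$$\|x(t_i)\|_{\mathcal X}\le2C_1\vartheta e^{\gamma_1(t_i-T)}\qquad\text{for }i<k .$$
Then $x$ exists up to $t_k$. Step 1 and $\gamma_3<2\gamma_1$ give
$$
\|x(t_k)-x^L(t_k)\|_{\mathcal X}\le C\vartheta^2\sum_{i<k}e^{\gamma_3(t_k-t_i)}e^{2\gamma_1(t_i-T)}\le C\vartheta^2e^{2\gamma_1(t_k-T)}.
$$
For $\vartheta$ small, independently of $T$, this closes the induction and yields $\|v(T)\|_2\ge\vartheta/2$. Since $Z$ is small in $L^\infty$, we get $\|u(T)\|_2\ge\vartheta/4$. Finally, $\alpha\to0$ as $T\to\infty$ along the chosen times. This proves the theorem with $\theta=\vartheta/4$. ∎
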